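# Exponentially small eigenvalues of the Kodaira Laplacian on a Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the small eigenvalues of the Kodaira Laplacian on a compact Riemann surface, for Hermitian holomorphic vector bundles of any rank and curvature of any sign. Up to polynomial factors in the threshold and an error proportional to the rank, the number of eigenvalues below $e^{-s}$ is the least positive curvature flux among metrics within distance $s$ of the given one. For tensor powers of a line bundle this gives a Weyl law with logarithmic remainder and, in non-zero degree, the logarithm of each eigenvalue up to $O(\log k)$. The proof converts almost holomorphic sections into an almost holomorphic subbundle and applies the Chern–Weil formula.

## 1. Introduction

In [MS] Marinescu and Savale proved that the Kodaira Laplacian on the powers $L^k$ of a line bundle over a compact Riemann surface has a spectral gap growing like a power of $k$, provided the curvature is semipositive and vanishes to finite order. This gap drives their expansion of the Bergman kernel. It comes from a bound for the Bochner Laplacian that extends the work of Montgomery [Mo] and needs no sign condition.

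The gap itself does need one. If the curvature changes sign, as it does in Montgomery's setting, a number of eigenvalues proportional to $k$ become exponentially small. They depend on the global geometry and cannot be seen by rescaling at a point. They are the holomorphic counterpart of the small eigenvalues of the Witten Laplacian, and they describe tunnelling for the two-dimensional Pauli operator.

This article determines these eigenvalues up to polynomial factors. The answer is special neither to tensor powers nor to line bundles. It is a two-sided inequality for every Hermitian holomorphic vector bundle, with constants that do not depend on the bundle.

### 1.1. Statement of the main results

Let $Y$ be a compact connected Riemann surface with a conformal metric of area form $\omega$. Let $\Omega$ be either $Y$ or a non-empty open subset with smooth boundary. Let $(E,h)\to Y$ be a Hermitian holomorphic vector bundle of rank $r$. Write $\Theta(h)=\frac{i}{2\pi}R^E$ for its Chern curvature, and $\Theta(h)_\pm$ for the positive and negative parts of this self-adjoint endomorphism-valued form. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$ one has $\Theta(e^{-u}h)=\Theta(h)+dd^cu$.

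The Kodaira Laplacian $\Box=\bar\partial^*\bar\partial$ is the operator of the quadratic form $\|\bar\partial f\|^2$ on $H^1_0(\Omega;E)$. It thus carries the Dirichlet condition when $\Omega\ne Y$. Let $N_E(\lambda)$ be the number of its eigenvalues in $[0,\lambda]$. For $s\geq 0$ define
$$\nu_E(s)=\inf\Big\{\int_\Omega \operatorname{tr}\Theta(h')_+\;:\; h\le h'\le e^{s}h\Big\},\tag{1.1}$$
where $h'$ runs over smooth Hermitian metrics on $E|_{\overline\Omega}$.

**Theorem 1.** *There is a constant $C$, depending only on $(Y,\omega,\Omega)$, with the following property. Let $(E,h)$ have rank $r$, and let $K\ge\max\{2,r\}$ satisfy $-K\omega\le\Theta(h)\le K\omega$. Then for all $s\ge0$*
$$N_E\big(K^{-C}e^{-s}\big)-Cr\;\le\;\nu_E(s)\;\le\;N_E\big(K^{C}e^{-s}\big)+Cr.\tag{1.2}$$

No derivative of the curvature enters, and nothing is assumed about its zeros. Every unitary connection on a Riemann surface is a Chern connection, so the theorem covers the Dirac operator in an arbitrary non-abelian gauge field. The term $Cr$ cannot be removed, by Riemann–Roch.

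Next take $E=F\otimes L^k$, with $F$ a fixed Hermitian holomorphic bundle of rank $r$ and $L$ a Hermitian holomorphic line bundle of curvature form $\theta$. Put $\theta_u=\theta+dd^cu$ for $u\in C^\infty(\overline\Omega)$, and $\operatorname{osc}u=\max u-\min u$. Write $N_k$ for the counting function and set
$$\nu(s)=\inf\Big\{\int_\Omega(\theta_u)_+:\operatorname{osc}u\le s\Big\}.\tag{1.3}$$

**Theorem 2.** *For any smooth metric on $L$ and any $s_0>0$,*
$$N_k(e^{-ks})=rk\,\nu(s)+O(\log k),\qquad k\to\infty,\tag{1.4}$$
*uniformly for $s\ge s_0$.*

The individual eigenvalues are governed by the inverse function. Let $d=\max\{\deg L,0\}$ if $\Omega=Y$, and $d=0$ otherwise. For $m\geq0$ set
$$S(m)=\inf\Big\{\operatorname{osc}u:\int_\Omega(\theta_u)_+\le d+m\Big\}.\tag{1.5}$$
Both $\nu$ and $S$ are convex and non-increasing, since $\operatorname{osc}u$ and $\int(\theta_u)_+$ are convex in $u$.

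**Theorem 3.** *Assume that $\Omega\ne Y$ or $\deg L\neq0$. Let $\mu_1(k)\le\mu_2(k)\le\dots$ be the positive eigenvalues of $\Box$ on $F\otimes L^k$. For every $M>0$,*
$$\log\mu_j(k)=-k\,S\Big(\frac{j}{rk}\Big)+O(\log k),\qquad k\to\infty,\tag{1.6}$$
*uniformly for $1\le j\le Mk$. In particular $\mu_1(k)=k^{O(1)}e^{-kS(0)}$.*

The error in (1.6) is of the right order: for positive $L$ on $Y$ one has $S=0$ and $\mu_1(k)\asymp k$.

When $\Omega=Y$ and $\deg L>0$, the rate $S(0)=\inf\{\operatorname{osc}u:\theta_u\ge0\}$ is the distance from the given metric to the semipositive ones. So the gap decays exponentially exactly when semipositivity fails. For a planar domain, viewed in the Riemann sphere, $S(0)=\inf\{\operatorname{osc}u:\theta_u\le0\}$ is the exponential rate of the Dirichlet–Pauli ground state energy for an arbitrary smooth magnetic field.

The uniformity of Theorem 1 in the rank also has a consequence in higher dimension.

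**Theorem 4.** *Let $\pi:X\to Y$ be a holomorphic submersion from a compact Hermitian manifold of dimension $n\geq2$. Let $L\to X$ be a Hermitian holomorphic line bundle whose curvature form $\theta$ is positive along the fibres. Let $N^X_k$ be the counting function of $\bar\partial^*\bar\partial$ on sections of $L^k$, and give $E_k=\pi_*L^k$ its $L^2$ metric. Take $\Omega=Y$. There is $C$ such that, for large $k$ and all $s\geq0$,*
$$N^X_k(k^{-C}e^{-s})-Ck^{n-1}\le\nu_{E_k}(s)\le N_k^X(k^Ce^{-s})+Ck^{n-1}.\tag{1.7}$$
*If $X(0)$ denotes the set where $\theta$ is positive, then*
$$N^X_k(k^{-C})\le\frac{k^n}{n!}\int_{X(0)}\theta^n+Ck^{n-1}.\tag{1.8}$$

The inequality (1.8) is a spectral holomorphic Morse inequality whose error has the order of the second Riemann–Roch term.

### 1.2. Background and commentary

The relation between flux and zero modes goes back to Aharonov and Casher [AC]. Demailly's proof of the holomorphic Morse inequalities [De1] counts eigenvalues at the scale $k$. Elton [El] counted Dirichlet–Pauli eigenvalues below $e^{-ck^\sigma}$ for $\sigma<1$, where the leading term is still the flux. Berman [Be] related the product of the exponentially small eigenvalues to analytic torsion and equilibrium potentials.

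The closest earlier work is that of Hitrik, Sjöstrand and Vogel [HSV]. They study the scalar $\bar\partial$ operator with an exponential weight on a closed surface, when the Laplacian of the weight changes sign along a curve. They obtain the leading Weyl asymptotics below $e^{-ks}$ from a free boundary problem. In that situation the leading term of (1.4) is theirs, and so is the idea of bounding the count by optimizing an auxiliary weight. To our knowledge the logarithmic remainder, the uniform formula (1.6) and the vector bundle inequality (1.2) are new. Our proof does not use the free boundary.

For positive fields on planar domains, the exponential rate of the Dirichlet–Pauli ground state is studied in [EKP, HP], and sharp prefactors are found in [BLRS]. For fields that change sign, [HKP] gives upper and lower bounds on the rate, which Theorem 3 now determines. Exponentially small eigenvalues for a non-abelian field occur in the chiral model of twisted bilayer graphene [BEWZ].

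The functional in (1.1) is a variant of the trace norm of the curvature in Donaldson's proof of the Narasimhan–Seshadri theorem [Do]. Our tools are classical:

- Lagrange sections at Fekete points, as in [LO];
- the Chern–Weil formula for subbundles, as in [UY];
- metrics built from Bergman kernels, as in [De2] and in the converse to Hörmander's estimate in [Bt].

The results have limits. We do not identify the polynomial factor in Theorem 3, so for semipositive bundles of finite order the gap in [MS] is sharper. In higher dimension we treat only the fibrations of Theorem 4, and we do not know whether $k^{-n}\nu_{E_k}(ks)$ converges. We do not address the higher-dimensional Bergman expansion asked for in [MS], for which see [Ch].

### 1.3. Organization of the article

Section 2 shows that an almost holomorphic section is controlled by finitely many local averages. Section 3 proves the two halves of Theorem 1. Section 4 passes to tensor powers, proves Theorems 2–4 and closes with an example. Appendix A records the curvature formulas for subbundles.

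## 2. Almost holomorphic sections

In Sections 2 and 3 the constants $c,C,C_1,C_2,C_3$ depend only on $(Y,\omega,\Omega)$. We normalize the area of $Y$ to be one. By enlarging $C$ in (1.2), we may assume that $K$ exceeds any given such constant. Put
$$\rho=K^{-2}.$$
Sections in $H^1_0$ are extended by zero to $Y$.

### 2.1. Bochner–Kodaira estimates

The identity $\|\nabla^{1,0}f\|^2=\|\bar\partial f\|^2+2\pi\int\langle\Theta(h)f,f\rangle$ gives
$$\|\nabla f\|^2\le2\|\bar\partial f\|^2+2\pi K\|f\|^2.\tag{2.1}$$
If a smooth metric $h'$ satisfies $\Theta(h')\le-\kappa\omega$ on an open set $U$, with $\kappa>0$, the same identity gives
$$\kappa\|f\|_{h'}^2\le\|\bar\partial f\|^2_{h'},\qquad f\in H^1_0(U;E).\tag{2.2}$$

When $\Omega\neq Y$, fix a smooth defining function $\tau$ on $Y$ with $\Omega=\{\tau<0\}$ and $dd^c\tau\ge\omega$ near $\overline\Omega$. To get one, solve $dd^c\tau=2\omega$ in $\Omega$ with zero boundary values and extend positively outside. Put $\Omega'=\{\tau<1/K\}$. These domains are uniformly smooth in $K$. When $\Omega=Y$, put $\Omega'=Y$.

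### 2.2. Local frames

For each $p\in Y$ fix a holomorphic coordinate $z$ centred at $p$, on a disc of radius independent of $p$. We require that the metric be uniformly comparable to $|dz|^2$ and that $|z|/2\le d(p,\cdot)\le2|z|$. Write $D_p(t)=\{|z|<t\}$.

On $D_p(50\rho)$, parallel transport along rays gives an orthonormal frame of $E$ whose connection matrix satisfies $|\alpha|\le CK\rho$. The Cauchy transform $\mathcal C$ on this disc has norm at most $C\rho$ on $L^\infty$ and on $L^2$. Hence the equation $g=1-\mathcal C(\alpha^{0,1}g)$ has a solution with
$$|g-1|\le CK\rho^2.\tag{2.3}$$
Multiplying the frame by $g$ gives a holomorphic frame $e_{p,1},\dots,e_{p,r}$ that is almost orthonormal. Let $e^1_p,\dots,e_p^r$ be the dual frame. These bounds are in operator norm and do not depend on $r$.

Fix a radial, radially non-increasing $\chi\in C_c^\infty(\{|z|<2\})$ with $\chi=1$ on $\{|z|\le1\}$. Put $\chi_p=\chi(z/\rho)$ and
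$$\gamma_{p,a}=\frac1{2\pi i}\,\chi_p\,e^a_p\,\frac{dz}z .$$
Away from $p$ we have $\bar\partial\gamma_{p,a}=-\beta_{p,a}$, where $\beta_{p,a}=w_p\,e_p^a$. Here $w_p$ is a smooth rotation invariant probability measure on $D_p(2\rho)\setminus D_p(\rho)$, of density at most $C\rho^{-2}$. Define
$$\ell_{p,a}(f)=\int\langle\beta_{p,a},f\rangle .$$
If $f$ is holomorphic on $D_p(2\rho)$, the mean value property gives $\ell_{p,a}(f)=\langle e^a_p,f\rangle(p)$.

Finally, fix a very ample line bundle $A\to Y$ with a positively curved metric. By compactness, for each $p$ there is a holomorphic section $t_p$ of $A$ with
$$|t_p|\le1\ \text{ on }Y,\qquad c|z|\le|t_p|\le C|z|\ \text{ on }D_p(c).\tag{2.4}$$

### 2.3. Fekete points

Let $U$ be $\Omega$ or $\Omega'$. Let $\mathcal P$ be a maximal $20\rho$-separated subset of $\{p:d(p,Y\setminus U)\ge20\rho\}$. Then $|\mathcal P|\asymp K^4$, and the discs $D_p(4\rho)$, $p\in\mathcal P$, are disjoint and relatively compact in $U$. For $U=\Omega$, testing the quadratic form on the span of the sections $\chi_pe_{p,a}$ gives the crude bound
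$$N_E(CK^4)\ge c\,rK^4.\tag{2.5}$$

**Proposition 5.** *Let $V\subset H^1_0(U;E)$ be a subspace of finite dimension $m$ on which $\|\bar\partial f\|^2\le K\|f\|^2$. Then $m\le CrK^4$. Moreover there are distinct pairs $(p_i,a_i)$ with $p_i\in\mathcal P$, and a basis $f_1,\dots,f_m$ of $V$, such that*
$$\ell_{p_i,a_i}(f_j)=\delta_{ij},\qquad\|f_j\|^2\le Cr.$$

*Proof.* Apply the Poincaré inequality on $D=D_p(50\rho)$ to the components of $f$ in the orthonormal frame, subtracting their $w_p$-averages. By the bound on $\alpha$ and (2.3),
$$\|f\|^2_{L^2(D)}\le C\rho^2\sum_a|\ell_{p,a}(f)|^2+C\rho^2\|\nabla f\|_{L^2(D)}^2+CK^2\rho^4\|f\|^2_{L^2(D)}.$$
These discs have bounded overlap. They cover $U$ apart from a boundary layer of width $20\rho$. Since $f$ vanishes on the boundary, integration along normals bounds its $L^2$ norm on that layer by $C\rho\|\nabla f\|$.

For $f\in V$, (2.1) gives $\rho^2\|\nabla f\|^2\le CK^{-3}\|f\|^2$. Summing and absorbing the small terms, we obtain
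$$\|f\|^2\le C\rho^2\sum_{p,a}|\ell_{p,a}(f)|^2\le Cr\max_{p,a}|\ell_{p,a}(f)|^2.\tag{2.6}$$
So the $\ell_{p,a}$ span $V^*$, and $m\le r|\mathcal P|$. Choose $m$ of them whose determinant in a fixed basis of $V$ has maximal modulus, and let $f_j$ be the dual basis. Cramer's rule and maximality give $|\ell_{p,a}(f_j)|\le1$ for all $(p,a)$. Now apply (2.6). ∎

## 3. Kodaira Laplacian on vector bundles

### 3.1. Upper bound for the counting function

We embed $E^*$ in a larger bundle by an almost holomorphic map that acquires one zero for each small eigenvalue. The Chern–Weil formula then bounds the number of zeros.

**Proposition 6.** *For all $s\ge0$ one has $N_E(K^{-14}e^{-s})\le\nu_E(s)+Cr$.*

*Proof.* Let $h\le h'\le e^sh$ on $\overline\Omega$, and extend $h'$ to a smooth metric on $Y$. Put $\lambda=K^{-14}e^{-s}$, $m=N_E(\lambda)$ and $U=\Omega$. By density there is an $m$-dimensional subspace of $C_c^\infty(\Omega;E)$ on which $\|\bar\partial f\|^2\le2\lambda\|f\|^2$.

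*Step 1: making the sections holomorphic near $\mathcal P$.* For such an $f$ and $p\in\mathcal P$, let $v_p$ be the Cauchy transform of $\bar\partial f$ on $D_p(4\rho)$ in the holomorphic frame. Then $\bar\partial v_p=\bar\partial f$ there, and $\|v_p\|\le C\rho\|\bar\partial f\|_{L^2(D_p(4\rho))}$. The section
$$\tilde f=f-\sum_{p}\chi(z/2\rho)\,v_p$$
is smooth, compactly supported in $\Omega$, and holomorphic on each $D_p(2\rho)$. It satisfies $\|\tilde f-f\|\le C\rho\|\bar\partial f\|$ and $\|\bar\partial\tilde f\|\le C\|\bar\partial f\|$.

The $\tilde f$ therefore form an $m$-dimensional space on which $\|\bar\partial\tilde f\|^2\le C\lambda\|\tilde f\|^2$. Proposition 5 gives a basis $f_j$ of it, and covectors $\xi_i=e^{a_i}_{p_i}$, with
$$\langle\xi_i,f_j\rangle(p_i)=\delta_{ij},\qquad\sum_j\|\bar\partial f_j\|^2\le Cr^2K^4\lambda.\tag{3.1}$$

*Step 2: the subbundle.* Let $G=E^*\oplus A^{\oplus m}$. Give $E^*$ the metric dual to $h'$, with norm $|\cdot|'$, and multiply the norm on each copy of $A$ by $\rho^{-2}$. Define $T:E^*\to G$ by
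$$Tw=\Big(w-\sum_i\chi_{p_i}\langle w,f_i\rangle\,\xi_i,\ \ \big(t_{p_j}\langle w,f_j\rangle\big)_{j=1}^m\Big).$$

This map is injective away from the points $p_i$. Indeed, suppose $Tw=0$ at a point of $D_p(2\rho)\setminus\{p\}$ with $p\in\mathcal P$. Since $t_p\ne0$ there, $\langle w,f_i\rangle=0$ whenever $p_i=p$, and the first component gives $w=0$. Outside these discs the first component is $w$ itself.

On each $D_p(\rho)$ the map $T$ is holomorphic. Its image therefore extends across the $p_i$ to a smooth subbundle $\Sigma\subset G$ of rank $r$, holomorphic on these discs.

By (3.1), $T\xi_i=0$ at $p_i$. The $\xi_i$ attached to the same point are independent. So the section $\det T$ of $\det E\otimes\det\Sigma$ has at least $m$ zeros counted with multiplicity, and it is holomorphic near all its zeros. Hence
$$m\le\deg\Sigma-\deg E^*.\tag{3.2}$$

*Step 3: $\Sigma$ is almost holomorphic.* On $\Omega$ we have $|w|'\le|w|\le e^{s/2}|w|'$, where $|\cdot|$ is dual to $h$. On the annulus $D_p(2\rho)\setminus D_p(\rho)$ the $f_j$ are holomorphic and $|t_p|\geq c\rho$. Thus
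$$|(\bar\partial T)w|\le C\rho^{-1}\Big(\sum_{p_i=p}|\langle w,f_i\rangle|^2\Big)^{1/2}\le C|Tw|.$$
Outside the discs $D_p(2\rho)$ we have $|Tw|\ge|w|'$, and so
$$|(\bar\partial T)w|^2\le\rho^{-4}e^s\sum_j|\bar\partial f_j|^2\,|Tw|^2.$$
Let $\sigma$ be the second fundamental form of $\Sigma$. By (A.3), (3.1) and $r\le K$,
$$\int_Y|\sigma^{0,1}|^2\omega\le Cr\big(1+K^8e^s\,r^2K^4\lambda\big)\le Cr.\tag{3.3}$$

*Step 4: the degree.* Let $P$ be the orthogonal projection onto $\Sigma$, and let $P_1$ be its compression to $E^*$. Then $0\le P_1\le1$. The compression of $P$ to $A^{\oplus m}$ has trace at most $r$. Outside $\Omega$ we have $\Sigma=E^*\oplus0$, so $P_1=1$ there. Combining (3.2), (A.2) and (3.3) gives
$$m\le-\int_\Omega\operatorname{tr}\big((1-P_1)\Theta(h'^*)\big)+r\deg A+Cr.$$
Now $-\Theta(h'^*)$ is the transpose of $\Theta(h')$, and $0\le1-P_1\le1$. Hence $m\le\int_\Omega\operatorname{tr}\Theta(h')_++Cr$. Take the infimum over $h'$. ∎

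### 3.2. Lower bound for the counting function

For the converse we build a competitor in (1.1) from the spectral data. We work on $\Omega'$ so that only interior estimates are needed. Let $N'_E$ be the Dirichlet counting function of $\Omega'$.

**Proposition 7.** *For $0<\lambda\le1$ one has $N'_E(\lambda)\le N_E(CK\lambda)$.*

*Proof.* We may assume $\Omega\ne Y$. The metric $e^{2K\tau}h$ has curvature at most $-K\omega$ on $\Omega'$. By (2.2), every $f\in H^1_0(\Omega';E)$ satisfies
$$\int_{\{\tau\ge-1/K\}}|f|^2\omega\le CK^{-1}\|\bar\partial f\|^2.$$
Choose a cutoff $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to one on $\{\tau\le-1/K\}$, with $|d\zeta|\le CK$. Then $\|\bar\partial(\zeta f)\|^2\le CK\|\bar\partial f\|^2$. If $\|\bar\partial f\|\le\|f\|$, then also $\|\zeta f\|^2\ge\frac12\|f\|^2$. The min-max principle gives the claim. ∎

For the rest of this subsection fix $0<\lambda\le1$, and put $m=N'_E(\lambda)$ and $U=\Omega'$. The open set $\Omega''=\{x:d(x,Y\setminus\Omega')>10\rho\}$ contains $\overline\Omega$ and all the discs $D_p(4\rho)$, $p\in\mathcal P$.

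**Proposition 8.** *There are a subset $Z\subset\mathcal P$ and a smooth semidefinite Hermitian form $q_0$ on $E^*|_{\Omega''}$ with the following properties, where $\delta=\min\{1,d(\cdot,Z)/\rho\}$.*

1. *$K^{-C_1}\delta^2h^*\le q_0\le K^{C_1}\lambda^{-1}h^*$.*
2. *$\Theta(q_0)\ge-C_2\,\omega$ away from $Z$.*
3. *Near $p\in Z$, $\det q_0$ is $|z|^{2n_p}$ times a smooth positive function, and $\sum_pn_p\le m$.*

*Proof.* Let $V$ be the span of the eigensections on $\Omega'$ with eigenvalue at most $\lambda$. Take $(p_i,a_i)$ and $f_i$ from Proposition 5, and let $Z=\{p_i\}$. Abbreviate $\beta_i=\beta_{p_i,a_i}$ and $\gamma_i=\gamma_{p_i,a_i}$. Let $B=T^*_Y\otimes A$, where $T^*_Y$ is the canonical bundle.

Let $\mathcal H$ be the Hilbert space of meromorphic sections $\varphi$ of $E^*\otimes B$ on $\Omega'$ subject to two conditions. First, $\varphi$ has at most simple poles, located in $Z$, and its residue at $p$ lies in $\operatorname{span}\{e^{a_i}_p:p_i=p\}\otimes B_p$. Second,
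$$\|\varphi\|_{\mathcal H}^2=\int_{\Omega'}|\varphi|^2\delta^2\omega<\infty.$$
For an orthonormal basis $\varphi_l$ and $e\in E_x$ with $x\notin Z$, define
$$h''(e)=\sum_l|\langle\varphi_l(x),e\rangle|^2=\sup_{\|\varphi\|_{\mathcal H}\le1}|\langle\varphi(x),e\rangle|^2.$$

*Upper bound for $h''$.* If $d(x,Z)\geq\rho$, apply the sub-mean inequality to $\varphi$ on $D_x(\rho/4)$. If $d(x,p)<\rho$ for some $p\in Z$, apply it to $z\varphi$ on $D_p(4\rho)$. In both cases we get $h''\le C\rho^{-2}\delta^{-2}h$ on $\Omega''$.

*Lower bound for $h''$.* Let $x\in\Omega''\setminus Z$, and let $\xi=\sum_a\xi_ae_x^a(x)$ be a unit covector at $x$. Put $\gamma_\xi=\sum\xi_a\gamma_{x,a}$ and $\beta_\xi=\sum\xi_a\beta_{x,a}$. Set
$$c_i=\int\langle\beta_\xi,f_i\rangle,\qquad\beta=\beta_\xi-\sum_ic_i\beta_i.$$
Then $\beta$ annihilates $V$. By Proposition 5, the $|c_i|$ and $\|\beta\|$ are at most $K^C$.

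For $f\in H^1_0(\Omega';E)$, the component of $f$ orthogonal to $V$ has norm at most $\lambda^{-1/2}\|\bar\partial f\|$. Therefore
$$\Big|\int\langle\beta,f\rangle\Big|\le K^C\lambda^{-1/2}\|\bar\partial f\|.$$
The Hahn–Banach and Riesz theorems give an $E^*$-valued $(1,0)$-form $v$ on $\Omega'$ with $\bar\partial v=\beta$ and $\|v\|\le K^C\lambda^{-1/2}$. It is smooth, since $\beta$ is. Consider
$$\varphi=t_x\Big(v+\gamma_\xi-\sum_ic_i\gamma_i\Big).$$
The bracket is meromorphic, and $t_x$ cancels its pole at $x$. Thus $\varphi\in\mathcal H$. Both $t_x\gamma_\xi$ and $\delta\gamma_i$ are bounded by $C\rho^{-1}$, so $\|\varphi\|_{\mathcal H}\le K^C\lambda^{-1/2}$. By (2.4), $\varphi(x)=\xi\otimes b$ with $|b|\ge c$. Since $\xi$ was arbitrary, $h''\ge K^{-C}\lambda\,h$ on $\Omega''\setminus Z$.

Let $q_0$ be the metric dual to $h''$. The two bounds give (1) away from $Z$. The metric $h''$ is induced by the holomorphic injection $\Phi=(\varphi_l)_l:E\to\ell^2\otimes B$. By (A.1) its curvature is at most that of $B$, which gives (2).

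*Behaviour at $p\in Z$.* Trivialize $B$ near $p$. The map $\Phi$ has at most a simple pole there. Its residue $R$ has rank $n_p\le\#\{i:p_i=p\}$, so $\sum n_p\le m$. Choose a holomorphic frame of $E$ whose last $r-n_p$ vectors span $\ker R$ at $p$. Let $J=\operatorname{diag}(z,\dots,z,1,\dots,1)$, with $n_p$ entries equal to $z$. Then $\Phi J$ is holomorphic.

It is also injective at $p$. Indeed, suppose $\Phi(z)(zv',v'')\to0$ as $z\to0$. The lower bound for $h''$ forces $v''=0$. Then $R(v',0)=0$, so $v'=0$.

It follows that $h''$ has matrix $(J^{-1})^*H_0J^{-1}$, with $H_0$ smooth and positive definite. The inverse matrix $JH_0^{-1}J^*$ is smooth, and its determinant is as stated in (3). ∎

It remains to remove the degeneracy of $q_0$ at a cost of at most $m$ in flux.

**Proposition 9.** *There is a smooth metric $h'$ on $E|_{\Omega''}$ with*
$$h\le h'\le K^{C_3}\lambda^{-1}h,\qquad\int_{\Omega''}\operatorname{tr}\Theta(h')_+\le m+Cr.$$

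*Proof.* Put $\eta=\sum_{p\in Z}\chi_p$ and $\Lambda=K^{C_1+8}$, and define
$$q_1=\Lambda^{-1}\eta^2h^*,\qquad q=q_0+q_1.$$
On the discs $D_p(\rho)$, $p\in Z$, we have $\eta=1$. Elsewhere $\delta\ge\frac12$. Hence
$$\Lambda^{-1}h^*\le q\le2K^{C_1}\lambda^{-1}h^*.$$
A constant multiple $h'$ of the dual of $q$ therefore satisfies the required bounds. It also has $\operatorname{tr}\Theta(h')_+=\operatorname{tr}\Theta(q)_-$.

Taking the geometric mean of the lower bounds $q\geq\Lambda^{-1}h^*$ and $q\ge K^{-C_1}\delta^2h^*$ gives
$$\Lambda^{-1}h^*\le K^{-4}\delta^{-1}q.\tag{3.4}$$
Work on $\{\eta>0\}\setminus Z$. There $\Theta(q_1)=\Theta(h^*)-dd^c\log\eta^2$, and $\eta^2|dd^c\log\eta^2|\le CK^4\omega$. So (3.4) yields
$$|q_1(\Theta(q_1)w,w)|\le C\delta^{-1}q(w,w)\,\omega.$$
By (A.4) we may then write, as Hermitian forms,
$$q(\Theta(q)\cdot,\cdot)=Q_0-Q+\mathcal E,\qquad Q_0=q_0\big((\Theta(q_0)+C_2\omega)\cdot,\cdot\big).$$
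Here $Q_0\ge0$ by Proposition 8, $Q\geq0$, and $|\mathcal E|\le C\delta^{-1}\omega$ with respect to $q$. This decomposition gives
$$\operatorname{tr}\Theta(q)_-\le\operatorname{tr}_qQ+Cr\delta^{-1}\omega,\qquad\operatorname{tr}_qQ\le\operatorname{tr}_qQ_0-\operatorname{tr}\Theta(q)+Cr\delta^{-1}\omega.$$
Since $q\ge q_0$ and $Q_0\geq0$, we have $\operatorname{tr}_qQ_0\le\operatorname{tr}_{q_0}Q_0=\operatorname{tr}\Theta(q_0)+C_2r\omega$. Consequently
$$\operatorname{tr}\Theta(q)_-\le dd^cW+Cr\delta^{-1}\omega,\qquad W=\log\frac{\det q}{\det q_0}.\tag{3.5}$$
In the interior of $\{\eta=0\}$ we have $q=q_0$, and (3.5) follows from Proposition 8(2). By continuity (3.5) holds on all of $\Omega''\setminus Z$.

The function $W$ has compact support in $\Omega''$. Near $p\in Z$ it equals $-n_p\log|z|^2$ plus a smooth function. By the Poincaré–Lelong formula, $\int_{\Omega''\setminus Z}dd^cW=\sum n_p\le m$. Finally $\int\delta^{-1}\omega\le1+C\rho^2|\mathcal P|\le C$. Integrating (3.5) proves the proposition. ∎

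*Proof of Theorem 1.* The first inequality in (1.2) is Proposition 6. For the second, suppose first that $s\ge C_3\log K$, and put $\lambda=K^{C_3}e^{-s}$. Propositions 9 and 7 give
$$\nu_E(s)\le N'_E(\lambda)+Cr\le N_E(CK^{C_3+1}e^{-s})+Cr.$$
If $s<C_3\log K$, then (2.5) gives
$$\nu_E(s)\le\nu_E(0)\le rK\le N_E(CK^4)\le N_E(CK^{C_3+4}e^{-s}).\qquad\blacksquare$$

## 4. Kodaira Laplacian on tensor powers

From now on constants may also depend on $L$, $F$ and their metrics.

### 4.1. Weyl law

*Proof of Theorem 2.* We first show that, for $E=F\otimes L^k$,
$$|\nu_E(ks)-rk\,\nu(s)|\le C.\tag{4.1}$$
If $-s\le u\le0$, the metric $h'=e^{-ku}h$ is a competitor for $\nu_E(ks)$, and
$$\operatorname{tr}\Theta(h')_+\le rk(\theta_u)_++C\omega.$$
Conversely, given a competitor $h'$, put $u=-\frac1{rk}\log(\det h'/\det h)$. Then $-s\le u\le0$ and $\operatorname{tr}\Theta(h')=rk\,\theta_u+\operatorname{tr}\Theta(h^F)$. Hence
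$$rk(\theta_u)_+\le\operatorname{tr}\Theta(h')_++C\omega.$$
This proves (4.1).

Theorem 1 with $K=Ck$ now gives a constant $C_0$ such that, for $k\ge2$ and $s\geq0$,
$$N_k(k^{-C_0}e^{-ks})-C_0\le rk\,\nu(s)\le N_k(k^{C_0}e^{-ks})+C_0.\tag{4.2}$$
With $\epsilon=C_0k^{-1}\log k$ and $s\geq\epsilon$, this reads
$$rk\,\nu(s+\epsilon)-C_0\le N_k(e^{-ks})\le rk\,\nu(s-\epsilon)+C_0.$$
The function $\nu$ is convex, non-negative and non-increasing. It is therefore Lipschitz on $[s_0/2,\infty)$, and (1.4) follows. ∎

### 4.2. Individual eigenvalues

Suppose that $\Omega=Y$ and $\deg L>0$. The positive spectrum on sections equals that on $(0,1)$-forms. By the Hodge star, this is the positive spectrum on sections of $T_Y^*\otimes F^*\otimes L^{-k}$. Also $\int(\theta_u)_+-\deg L=\int(-\theta_u)_+$, so $L$ and $L^{-1}$ have the same function $S$.

In proving Theorem 3 we may thus assume $\Omega\ne Y$ or $\deg L<0$. Then $d=0$, and there is a smooth $u_0$ with
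$$\theta_{u_0}\le-c\,\omega\quad\text{on }\overline\Omega.\tag{4.3}$$
In the first case take $u_0=-C\tau$, and in the second make the curvature constant. In particular $S$ is finite.

**Proposition 10.** *For $m\ge0$ and $0<\epsilon\le\frac12$,*
$$0\le S(m)-S(m+\epsilon)\le C\epsilon\log(1/\epsilon).$$

*Proof.* By convexity it suffices to treat $m=0$. Let $\mathcal G$ be a Green kernel of $Y$ with
$$dd^c_x\mathcal G(x,y)=\omega-\delta_y,\qquad0\le\mathcal G\le-\log d(x,y)^2+C.$$

Suppose $0\le u\le s$ and $\int_\Omega(\theta_u)_+\le\epsilon$. Choose a smooth measure $\mu\ge0$ on $Y$ of mass $2\epsilon$, with $\mu\ge\theta_u$ on $\overline\Omega$. Its potential $g=\int\mathcal G\,d\mu\ge0$ satisfies $\theta_{u+g}\le2\epsilon\,\omega$. Jensen's inequality gives $\int e^{g/4\epsilon}\omega\le C$. So with $t=4\epsilon\log(1/\epsilon)$, the compact set $Z=\{g\ge t\}$ has area at most $C\epsilon$.

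Let $\psi$ be smooth, concave and non-decreasing, with $\psi(x)=x$ for $x\le s+t$ and $\psi\le s+t+\epsilon$. Then $\psi'(u+g)=1$ off $Z$, and
$$\theta_{\psi(u+g)}\le\psi'\,\theta_{u+g}+(1-\psi')\,\theta\le2\epsilon\,\omega+C\,1_Z\,\omega.$$
Choose a smooth measure $\mu'\ge C1_Z\omega$ with bounded density and mass $O(\epsilon)$. Splitting the integral at distance $\epsilon^{1/2}$ shows that its potential satisfies $0\le g'\le C\epsilon\log(1/\epsilon)$. Thus $v=\psi(u+g)+g'$ has
$$\theta_v\le C\epsilon\,\omega,\qquad\operatorname{osc}v\le s+C\epsilon\log(1/\epsilon).$$
By (4.3), the function $(v+C'\epsilon u_0)/(1+C'\epsilon)$ is a competitor for $S(0)$ once $C'$ is large. Hence $S(0)\le s+C\epsilon\log(1/\epsilon)$. ∎

*Proof of Theorem 3.* We begin with the bottom of the spectrum. Take $u$ with $\theta_u\le0$ and $\operatorname{osc}u\le S(0)+1/k$. Put $v=(1-C/k)u+(C/k)u_0$. For a suitable $C$ and large $k$, the metric $e^{-kv}h$ on $F\otimes L^k$ has curvature at most $-\omega$. Also $\operatorname{osc}(kv)\le kS(0)+O(1)$. By (2.2) there is no kernel, and
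$$\mu_1(k)\ge c\,e^{-kS(0)}.\tag{4.4}$$

The definitions show that $\nu(s)\le m$ if $s>S(m)$, and $\nu(s)\ge m$ if $0\le s<S(m)$.

For the lower bound, let $j\ge C_0+1$. Put $m=(j-C_0-1)/rk$ and $s=S(m)+1/k$. Then (4.2) gives $N_k(k^{-C_0}e^{-ks})<j$, so
$$\mu_j(k)\ge k^{-C_0}e^{-1}e^{-kS(m)}.$$
For $j<C_0+1$ use (4.4), which is a bound of the same form with $m=0$.

For the upper bound, put $m=(j+C_0)/rk$. If $S(m)>1/k$, take $s=S(m)-1/k$. Then (4.2) gives $N_k(k^{C_0}e^{-ks})\ge j$, so
$$\mu_j(k)\le k^{C_0}e\,e^{-kS(m)}.$$
If $S(m)\le1/k$, then (2.5) and $j\le Mk$ give $\mu_j(k)\le Ck^4\le C'k^4e^{-kS(m)}$ for large $k$.

In every case $|m-j/rk|\le C/k$. Proposition 10 therefore gives $kS(m)=kS(j/rk)+O(\log k)$, which proves (1.6). It also gives $kS(1/rk)=kS(0)+O(\log k)$. ∎

### 4.3. Fibrations

Write $dv_X=dv_{X/Y}\wedge\pi^*\omega$, and use $dv_{X/Y}$ for the $L^2$ norm $\|\cdot\|_y$ on the fibre over $y$. Let $P$ be the fibrewise Bergman projection. Define the function $\kappa$ on $X$ by $\theta^n=n\kappa\,\theta^{n-1}\wedge\pi^*\omega$, so that $X(0)=\{\kappa>0\}$.

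We use three known facts, valid for large $k$ and uniformly in $y$.

- The fibrewise spectral gap [MM, §1.5]: $\|f-Pf\|_y^2\le Ck^{-1}\|\bar\partial_yf\|_y^2$, where $\bar\partial_y$ is taken along the fibre.
- The Bergman expansion [MM, §4.1]: on each fibre, $P(x,x)\,dv_{X/Y}=k^{n-1}\theta^{n-1}/(n-1)!+O(k^{n-2})$.
- The curvature of the direct image [MZ]: $\Theta(E_k)=(kP\kappa P+O(1))\,\omega$ in operator norm.

*Proof of Theorem 4.* Smooth sections of $E_k$ are the smooth sections of $L^k$ that are holomorphic along the fibres. On these the two $L^2$ norms agree, and the two quadratic forms $\|\bar\partial f\|^2$ are comparable. Hence $N_{E_k}(\lambda)\le N^X_k(C\lambda)$.

For the reverse inequality we show that every smooth section $f$ of $L^k$ satisfies
$$\|\bar\partial Pf\|\le C\|\bar\partial f\|.\tag{4.5}$$
Locally on $Y$, let $W$ be a smooth $(1,0)$ lift of $\partial/\partial y$, and put $f^\perp=f-Pf$. The section $\nabla_{\overline W}Pf$ is holomorphic along the fibres, so
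$$\nabla_{\overline W}Pf=P\nabla_{\overline W}f-P\nabla_{\overline W}f^\perp.$$
Let $g$ be a local smooth section of $E_k$. Differentiating $\langle f^\perp,g\rangle_y=0$ in $\bar y$ gives
$$|\langle\nabla_{\overline W}f^\perp,g\rangle_y|\le\|f^\perp\|_y\big(\|(1-P)\nabla_Wg\|_y+C\|g\|_y\big).$$
For a vertical $(0,1)$ field $\overline Z$ the bracket $[\overline Z,W]$ is vertical, and
$$\nabla_{\overline Z}\nabla_Wg=kR^L(\overline Z,W)g+\nabla_{[\overline Z,W]}g.$$
By the Bochner–Kodaira identity on the fibre, vertical derivatives of $g$ have norm $O(k^{1/2})\|g\|_y$. So $\|\bar\partial_y\nabla_Wg\|_y\le Ck\|g\|_y$. Applying the fibrewise gap first to $\nabla_Wg$ and then to $f$, we get
$$\|P\nabla_{\overline W}f^\perp\|_y\le Ck^{1/2}\|f^\perp\|_y\le C\|\bar\partial_yf\|_y.$$
This proves (4.5). Together with the fibrewise gap, it gives $N^X_k(\lambda)\le N_{E_k}(C\lambda)$ for $\lambda\le1$ and large $k$.

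The bundle $E_k$ has rank $O(k^{n-1})$ and curvature $O(k)$. Theorem 1 with $K=k^n$ now gives (1.7). Finally $P\kappa P\le P\kappa_+P$, so
$$\nu_{E_k}(0)\le k\int_Y\operatorname{tr}(P\kappa_+P)\,\omega+Ck^{n-1}=\frac{k^n}{n!}\int_{X(0)}\theta^n+O(k^{n-1}).$$
With $s=0$ in (1.7), this is (1.8). ∎

In the rotation invariant case the variational problem can be solved by hand.

**Example 11 (Radial fields).** Let $\Omega=\{|z|<R\}$ and let $\theta$ be rotation invariant. Let $\Phi(t)$ be the flux of $\theta$ through $\{|z|^2<t\}$. Assume that $\Phi$ increases on an initial interval and is non-increasing afterwards. Then
$$S(m)=\int_0^{R^2}(\Phi(t)-m)_+\,\frac{dt}t.$$

Indeed, by convexity we may average over rotations and take $u=u(t)$. The flux of $\theta_u$ is $\Phi+tu'$, and the constraint forces it to be at most $m$. So across the interval $\{\Phi>m\}$, the function $u$ drops by at least the stated integral. For $m>0$, equality is approached by smoothing the choice $\Phi+tu'=\min\{\Phi,m\}$. The case $m=0$ follows from Proposition 10.

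For the constant field $\Phi(t)=t$ on the unit disc, $S(m)=1-m+m\log m$ for $m\le1$. This shows that the modulus in Proposition 10 is sharp.

For $\Phi(t)=t-t^2$, the curvature vanishes transversally along the circle $|z|^2=\frac12$, as in [Mo]. Here $\mu_1(k)=k^{O(1)}e^{-k/2}$ for every radius $R\ge1$.

## Appendix A. Curvature of subbundles

Let $G$ be a Hermitian holomorphic bundle with its Chern connection. Let $\Sigma\subset G$ be a smooth subbundle of rank $r$, with orthogonal projection $P$. Its second fundamental form is
$$\sigma=(1-P)\nabla|_\Sigma=\sigma'dz+\sigma''d\bar z.$$
The block decomposition of $\nabla^2$ shows that the projected connection on $\Sigma$ has curvature
$$\Theta_\Sigma=P\,\Theta_G\,P+\frac i{2\pi}\big(\sigma''^*\sigma''-\sigma'^*\sigma'\big)\,dz\wedge d\bar z.\tag{A.1}$$
If $\Sigma$ is holomorphic, then $\sigma''=0$ and the projected connection is its Chern connection. This case holds equally when the fibres of $G$ are Hilbert spaces.

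For any smooth $\Sigma$ over $Y$, taking the trace and integrating gives
$$\deg\Sigma\le\int_Y\operatorname{tr}(P\,\Theta_G)+\frac1{2\pi}\int_Y|\sigma^{0,1}|^2\,\omega,\tag{A.2}$$
with the Hilbert–Schmidt norm on the right.

Suppose $\Sigma$ is locally the image of a smooth injective map $T$ from a holomorphic bundle. Then $\sigma^{0,1}T=(1-P)\bar\partial T$, and hence
$$|\sigma^{0,1}|^2\le r\sup_{w\ne0}\frac{|(\bar\partial T)w|^2}{|Tw|^2}.\tag{A.3}$$

Lastly, let $q_0,q_1$ be two metrics on one holomorphic bundle. Their sum $q$ is the metric induced on the diagonal of the direct sum. So (A.1) gives
$$q(\Theta(q)w,w)=q_0(\Theta(q_0)w,w)+q_1(\Theta(q_1)w,w)-Q(w,w),\qquad Q\ge0.\tag{A.4}$$
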